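\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,hmargin={2.4cm,2.4cm},vmargin={3cm,3cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The Metropolis clock process of the REM]
{A short proof of clock process convergence for the Metropolis dynamics
on the Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
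  Černý and Wassmer proved that the rescaled clock process of the
  Metropolis dynamics on the Random Energy Model converges to a stable
  subordinator. We give a short, self-contained proof of their theorem.
  The Laplace transform of the clock is the survival probability of a
  killed Markov chain, and the limit can be read off from the linear
  equation for the mean lifetime of that chain. The same argument gives
  convergence for almost every environment, on all exponential time scales
  of the aging regime.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stable limit theorem behind the aging of the
Metropolis dynamics on the Random Energy Model (REM). The theorem is due
to Černý and Wassmer \cite{CW17}. Our purpose is to derive it by
elementary means in a few pages.

Bouchaud's trap model \cite{Bou92} explains aging by waiting times with
heavy tails. Its predictions were first confirmed for the REM under the
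random hopping dynamics \cite{BBG03}, and Ben Arous and Černý \cite{BC08}
traced them back to the convergence of a clock process to a stable
subordinator. The random hopping dynamics follows the path of a simple
random walk. Dynamics whose path depends on the energies are harder to
analyze. Mathieu and Mourrat \cite{MM15} treated a weakly asymmetric
dynamics, and Gayrard \cite{Gay16} the Metropolis dynamics of a truncated
REM.

The Metropolis dynamics without truncation was first handled in
\cite{CW17}. Gayrard \cite{Gay19} then proved almost sure convergence of a
closely related clock in the optimal range of parameters, together with
the arcsine law for a two-time correlation function. Černý \cite{Cer19}
showed that the normalization in \cite{CW17} can be taken deterministic.

\medskip

We work in the setting of \cite{CW17}. Let $\HH_N=\{-1,1\}^N$, and write
$x\sim y$ if $x$ and $y$ differ in one coordinate. For each $N$, let
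$(E_x)_{x\in\HH_N}$ be independent standard Gaussian variables, all defined
on one space $(\Omega,\mathcal F,\PP)$. Put $\tau_x=e^{\beta\sqrt N E_x}$
and $\beta_c=\sqrt{2\log2}$. The Metropolis chain $X$ jumps from $x$ to
$y\sim x$ at rate $1\wedge(\tau_y/\tau_x)$. The \emph{fast chain} $Y$ has
jump rates and reversible distribution
\begin{equation}\label{e:Y}
  q_{xy}=\frac{\tau_x\wedge\tau_y}{1\wedge\tau_x}\Ind{x\sim y},
  \qquad
  \nu_x=\frac{1\wedge\tau_x}{Z_N},
  \qquad
  Z_N=\sum_{x\in\HH_N}(1\wedge\tau_x).
\end{equation}
The two chains are related by $X(t)=Y(S^{-1}(t))$, where
\begin{equation*}
  S(t)=\int_0^t(1\vee\tau_{Y_s})\,ds
\end{equation*}
is the \emph{clock process}. In a fixed environment $\tau$, we write
$P^\tau_x$ and $P^\tau_\nu$ for the law of $Y$ started from $x$ and from
$\nu$, and $E^\tau_x$, $E^\tau_\nu$ for the expectations. Let $V_\alpha$ be
the stable subordinator with Laplace exponent $\lambda^\alpha$.

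\begin{theorem}\label{t:main}
  Let $\alpha\in(0,1)$ and $\beta>0$ satisfy $\alpha^2\beta^2/\beta_c^2<1$.
  Set
  \begin{equation}\label{e:scales}
    g_N=e^{\alpha\beta^2N}\big(\alpha\beta\sqrt{2\pi N}\big)^{-1/\alpha},
    \qquad
    R_N=\int_0^\infty E^\tau_\nu\big[e^{-S(t)/g_N}\big]\,dt .
  \end{equation}
  Then the following holds for $\PP$-almost every environment. For every
  $T>0$, the law under $P^\tau_\nu$ of
  \begin{equation*}
    S_N(t)=g_N^{-1}S(tR_N),\qquad t\in[0,T],
  \end{equation*}
  converges to the law of $V_\alpha$, weakly on $D([0,T],\RR)$ with the
  Skorohod $M_1$-topology. Moreover,
  \begin{equation}\label{e:rate}
    \lim_{N\to\infty}\frac{\log R_N}{N}=\frac{\alpha^2\beta^2}{2}.
  \end{equation}
\end{theorem}

\noindent Three remarks relate this statement to earlier ones.

\smallskip

1. Theorem~\ref{t:main} contains \cite[Theorem~1.1]{CW17}. That theorem
assumes in addition that $\alpha^2\beta^2/\beta_c^2>1/2$, and gives
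convergence in $\PP$-probability. Both restrictions were already removed in
\cite{Gay19}, for a fast chain in which the cut-off $1$ in \eqref{e:Y} is
replaced by a sequence tending to zero. The contribution of the present
paper is the proof.

\smallskip

2. The theorem of \cite{CW17} asserts that some scale $R_N$, depending only
on the environment, has the stated properties. The scale \eqref{e:scales}
is not the one constructed there. It involves no auxiliary parameter.

\smallskip

3. We do not reprove the results of \cite{Gay19} on $J_1$-convergence and
correlation functions, or the result of \cite{Cer19}.

\medskip

The proof runs as follows. Kill $Y$ at rate
$v_x=\lambda(1\vee\tau_x)/g_N$ when it is at $x$. Then
$E^\tau_\nu[e^{-\lambda S(t)/g_N}]$ is the probability of surviving up to
time $t$. Let $1/\mu_N(\lambda)$ be the mean lifetime under $P^\tau_\nu$,
so that $R_N=1/\mu_N(1)$. As a function of the starting point, the mean
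lifetime solves a linear equation, which we use twice. Combined with a
spectral gap bound, it shows that the lifetime is nearly exponential and
that the increments of the clock are nearly independent. Multiplied by the
Green function $G$ of $Y$ up to a mixing time, it gives
\begin{equation}\label{e:idea}
  \mu_N(\lambda)\approx\sum_{x\in\HH_N}\nu_x\,\frac{v_x}{1+G_{xx}v_x}
\end{equation}
with an explicit error. After a suitable conditioning, the main terms of
this sum are independent. Chebyshev's inequality then yields
$\mu_N(\lambda)/\mu_N(1)\to\lambda^\alpha$, and the theorem follows.

The trajectory of $Y$ is never decomposed. We therefore do without the
strong stationary times, the hitting time estimates, the concentration of
the local time functional and the two-replica argument of \cite{CW17}. We
also do without the blocking and the Durrett--Resnick type criteria of
\cite{Gay19}. All bounds on $Y$ may lose a factor $e^{o(N)}$, so the
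polynomial spectral gap of \cite{CW17} is not needed either.

Several ingredients are borrowed, although we prove them here. The fast
chain comes from \cite{CW17}. So does the key observation that its law does
not depend on the depths of isolated deep traps, which can therefore be
averaged out. The spectral gap is bounded by the path method of
\cite{DS91}, with a variant of the paths of \cite{FIKP98}. Working with a
sub-exponential mixing time, using the smallness of clusters of large
$\tau_x$, and keeping the Gaussian correction to the power law inside the
normalization all appear in \cite{Gay19}. Proposition~\ref{p:killed}(i) is
an analogue, for killing at finite rates, of the exponential approximation
of hitting times in \cite{AB92}. Formula \eqref{e:idea} is modelled on the
classical expression of a mean hitting time through the Green function
\cite[Chapter~2]{AF}, truncated at a mixing time as in \cite{CF05}.

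\medskip

Section~\ref{s:notation} fixes the notation. Section~\ref{s:mixing}
contains the estimates on the fast chain. The killed chain is analyzed for
a fixed environment in Section~\ref{s:killed}, and the sum \eqref{e:idea}
is evaluated in Section~\ref{s:conc}. Theorem~\ref{t:main} is deduced in
Section~\ref{s:end}.

\section{Notation and scales}\label{s:notation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product
and the norm of $L^2(\nu)$, and $\one$ for the constant function. Let
$Lf(x)=\sum_yq_{xy}(f(x)-f(y))$. This operator is self-adjoint, and
$e^{-tL}$ has entries $p_t(x,y)=P^\tau_x[Y_t=y]$. For an edge $e=\{x,y\}$
put $c_e=(\tau_x\wedge\tau_y)/Z_N$ and $\nabla_ef=|f(x)-f(y)|$, so that
\begin{equation*}
  \langle f,Lf\rangle=\sum_e c_e(\nabla_ef)^2 .
\end{equation*}
The spectral gap $\lambda_Y$ is the largest constant such that
$\lambda_Y\Var_\nu f\le\langle f,Lf\rangle$ for all $f$.

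The symbol $e^{o(N)}$ stands for a positive quantity whose logarithm is
$o(N)$. Dependence on $N$ is often left implicit. We use the scales
\begin{equation*}
  K=e^{N^{2/3}},\qquad m=K^3,\qquad \rho=e^{-\alpha^2\beta^2N/2}.
\end{equation*}
Both $K$ and $m$ are $e^{o(N)}$. The hypothesis of Theorem~\ref{t:main}
says that $2^N\rho$ grows exponentially.

The Green function up to time $m$ is the matrix $G=\int_0^me^{-tL}dt$. Its
entries are non-negative, and
\begin{equation}\label{e:G}
  \sum_yG_{xy}=m,\qquad \nu_xG_{xy}=\nu_yG_{yx},\qquad GL=I-e^{-mL}.
\end{equation}

Let $W_x=\tau_x/g_N$ and $d_N=\alpha^{-1}\log(\alpha\beta\sqrt{2\pi N})$.
The variable $\log\tau_x=\alpha\beta^2N+(\log W_x-d_N)$ is centered
Gaussian with variance $\beta^2N$. Expanding the square in its density
gives the exact formula
\begin{equation}\label{e:density}
  \PP[W_x\in dw]=\rho\,h(w)\,\frac{\alpha\,dw}{w^{1+\alpha}},
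  \qquad
  h(w)=\exp\Big\{-\frac{(\log w-d_N)^2}{2\beta^2N}\Big\}\le1 .
\end{equation}

Finally, let $\xi_N\ge0$ be random variables and let $\cG_N$ be
$\sigma$-algebras, possibly trivial. By Markov's inequality and the
Borel--Cantelli lemma,
\begin{equation}\label{e:markov}
  \xi_N\le N^2\,\EE[\xi_N\mid\cG_N]
  \qquad\text{$\PP$-a.s.~for all large $N$.}
\end{equation}

\section{Mixing and Green function of the fast chain}\label{s:mixing}

The next proposition lists all the estimates on $Y$ that we need.

\begin{proposition}\label{p:fast}
  Let $\Omega_N$ be the event that
  \begin{enumerate}[(i)]
    \item $2^{N-2}\le Z_N\le 2^N$,
    \item $\lambda_Y\ge K^{-2}$,
    \item $|p_m(x,y)/\nu_y-1|\le e^{-N}$ for all $x,y\in\HH_N$,
    \item $G_{xx}\ge1/m$ for all $x\in\HH_N$.
  \end{enumerate}
  Then $\PP$-a.s.~$\Omega_N$ occurs for all large $N$.
\end{proposition}

Call a vertex $x$ \emph{light} if $\tau_x<1/K$ and \emph{heavy} if
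$\tau_x>K$. For (ii) we need paths that avoid light vertices. For (iv) we
need the heavy vertices to form small clusters.

For $x\ne y$ and $1\le i\le N$, define a path $\gamma^i_{xy}$ from $x$ to
$y$ as follows. First flip coordinate $i$. Then inspect the coordinates
$i+1,\dots,N,1,\dots,i$ in this order, and flip each one that currently
disagrees with $y$. This path is self-avoiding and has at most $N+1$ edges.

\begin{lemma}\label{l:landscape}
  $\PP$-a.s.~for all large $N$,
  \begin{enumerate}[(a)]
    \item for all $x\neq y$, one of the paths $\gamma^i_{xy}$ has no light
    interior vertex,
    \item every connected set of heavy vertices has fewer than $N$
    elements.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A given vertex is light with probability
  $\PP[E_x>N^{1/6}/\beta]$, and heavy with the same probability. For large
  $N$ this is at most $N^{-3}$.

  (a) Fix $x\ne y$. Encode each vertex by the set of coordinates where it
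  differs from $x$, and let $\Delta$ encode $y$. If $i\notin\Delta$, the
  interior vertices of $\gamma^i_{xy}$ have the form $\{i\}\cup\Delta'$
  with $\Delta'\subseteq\Delta$. If $i\in\Delta$, they are the non-empty
  proper arcs starting at $i$ of the cyclically ordered set $\Delta$. Thus
  an interior vertex determines $i$, and the $N$ paths have disjoint
  interiors, each of size at most $N$. By independence and a union bound
  over $x,y$, claim (a) fails with probability at most
  $4^N(N\cdot N^{-3})^N$.

  (b) A connected set of $N$ vertices is the range of a walk with $2N-2$
  steps, obtained by going around a spanning tree. So there are at most
  $2^NN^{2N}$ such sets, and (b) fails with probability at most
  $2^NN^{2N}N^{-3N}$.

  Both bounds are summable in $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fast}]
  All statements below hold $\PP$-a.s.~for large $N$.

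  (i) The upper bound is trivial. For the lower bound, $Z_N$ is at least
  the binomial variable $|\{x:E_x\ge0\}|$. By Chebyshev's inequality this
  is below $2^{N-2}$ with probability at most $2^{2-N}$, which is summable.

  (ii) On the path given by Lemma~\ref{l:landscape}(a), every vertex $z$,
  including the two endpoints, satisfies
  $\tau_z\ge(1\wedge\tau_x)(1\wedge\tau_y)/K$. Hence every edge of that
  path has $c_e\ge Z_N\nu_x\nu_y/K$. By the Cauchy--Schwarz inequality,
  \begin{equation}\label{e:CS}
    \nu_x\nu_y\big(f(x)-f(y)\big)^2
    \le\frac{(N+1)K}{Z_N}\sum_{i=1}^N\sum_{e\in\gamma^i_{xy}}
    c_e(\nabla_ef)^2 .
  \end{equation}
  For fixed $i$, the construction of $\gamma^i_{xy}$ has $N+2$ stages: the
  start, the first flip and the $N$ inspections. The position at a given
  stage determines $N$ of the $2N$ coordinates of $(x,y)$, namely the
  inspected coordinates of $y$ and the remaining coordinates of $x$. So a
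  given vertex, and hence a given edge, lies on $\gamma^i_{xy}$ for at most
  $N(N+2)2^N$ triples $(i,x,y)$. Summing \eqref{e:CS} over $x\neq y$ and
  using (i), we get
  \begin{equation*}
    \Var_\nu f=\frac12\sum_{x,y}\nu_x\nu_y\big(f(x)-f(y)\big)^2
    \le2(N+1)^3K\langle f,Lf\rangle\le K^2\langle f,Lf\rangle .
  \end{equation*}

  (iii) Since $2^N\PP[\tau_x<e^{-N^2}]$ is summable,
  $\min_x\nu_x\ge2^{-N}e^{-N^2}$. The spectral decomposition of $L$ and
  (ii) give
  \begin{equation*}
    \Big|\frac{p_m(x,y)}{\nu_y}-1\Big|
    \le\frac{e^{-\lambda_Ym}}{\sqrt{\nu_x\nu_y}}
    \le2^Ne^{N^2-K}\le e^{-N}.
  \end{equation*}

  (iv) If $x$ is heavy, let $C$ be its connected component in the set of
  heavy vertices. Otherwise let $C=\{x\}$. In both cases $\nu$ is constant
  on $C$, and $|C|\le N$ by Lemma~\ref{l:landscape}(b). An edge from
  $y\in C$ to $z\notin C$ has an endpoint that is not heavy, so
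  $q_{yz}\le1\vee(\tau_y\wedge\tau_z)\le K$. Thus $Y$ leaves $C$ at rate at
  most $NK$, and $P^\tau_x[Y_t\in C]\ge e^{-NKt}$. By reversibility and the
  Cauchy--Schwarz inequality,
  \begin{equation*}
    p_{2t}(x,x)\ge\sum_{y\in C}p_t(x,y)p_t(y,x)
    =\sum_{y\in C}p_t(x,y)^2\ge\frac{e^{-2NKt}}{N}.
  \end{equation*}
  So $p_s(x,x)\ge1/(eN)$ for $s\le1/(NK)$, and
  $G_{xx}\ge1/(eN^2K)\ge1/m$.
\end{proof}

\section{Mean lifetime of the killed chain}\label{s:killed}

In this section the environment and $\lambda>0$ are fixed. Let
$v_x=\lambda(1\vee\tau_x)/g_N$ and $H=H_\lambda=L+v$, where $v$ acts by
multiplication. The operator $H$ is self-adjoint and positive definite. The
Feynman--Kac formula reads
\begin{equation}\label{e:FK}
  e^{-tH}f(x)=E^\tau_x\big[e^{-\lambda S(t)/g_N}f(Y_t)\big].
\end{equation}
Define the \emph{effective killing rate} $\mu=\mu_N(\lambda)$ by
\begin{equation}\label{e:mu}
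  \frac1{\mu}=\langle\one,H^{-1}\one\rangle
  =\int_0^\infty E^\tau_\nu\big[e^{-\lambda S(t)/g_N}\big]\,dt .
\end{equation}
It is increasing in $\lambda$, and $R_N=1/\mu_N(1)$. We estimate it in
terms of
\begin{equation}\label{e:AB}
  a_x=\frac{v_x}{1+G_{xx}v_x},\qquad
  A=\sum_x\nu_xa_x,\qquad
  B=\sum_{x\ne y}\nu_xa_xG_{xy}a_y .
\end{equation}
Here $A$ adds up the contributions of single vertices, and $B$ measures
their interaction.

\begin{proposition}\label{p:killed}
  On $\Omega_N$ the following hold.
  \begin{enumerate}[(i)]
    \item For all $t\ge0$, we have
    $\|e^{-tH}\one-e^{-t\mu}\one\|\le2K\sqrt\mu$.
    \item If $mA\le1/2$, then
    \begin{equation*}
      (1-e^{-N})A-4B\le\mu\le\frac{1+e^{-N}}{1-mA}\,A .
    \end{equation*}
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\phi=\mu H^{-1}\one$ be the normalized mean lifetime. It is positive
  by \eqref{e:FK}, and
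  \begin{equation}\label{e:poisson}
    L\phi+v\phi=\mu\one,\qquad
    \langle\one,\phi\rangle=1,\qquad
    \langle\one,v\phi\rangle=\mu .
  \end{equation}
  The last identity follows from the first, because
  $\langle\one,L\phi\rangle=0$.

  (i) By Proposition~\ref{p:fast}(ii),
  \begin{equation*}
    \|\phi-\one\|^2\le K^2\langle\phi,L\phi\rangle
    \le K^2\langle\phi,H\phi\rangle=K^2\mu .
  \end{equation*}
  Let $M=e^{-tH}-e^{-t\mu}I$. This operator is self-adjoint with spectrum
  in $[-1,1]$. Differentiating $s\mapsto e^{-(t-s)\mu}e^{-sH}\phi$ and
  using $\mu\phi-H\phi=\mu(\phi-\one)$, we find
  \begin{equation*}
    M\phi=\int_0^t\mu e^{-(t-s)\mu}\,e^{-sH}(\phi-\one)\,ds .
  \end{equation*}
  Hence $\|M\phi\|\le\|\phi-\one\|$, and
  $\|M\one\|\le\|M\phi\|+\|\phi-\one\|\le2K\sqrt\mu$.

  (ii) Put $b=v\phi$ and apply $G$ to the first identity in
  \eqref{e:poisson}. By \eqref{e:G},
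  \begin{equation*}
    \phi+Gb=r,\qquad\text{where } r=e^{-mL}\phi+m\mu\one .
  \end{equation*}
  Since $\phi$ is positive with mean one, Proposition~\ref{p:fast}(iii)
  gives
  \begin{equation*}
    1-e^{-N}\le r_x\le\bar r:=1+e^{-N}+m\mu .
  \end{equation*}
  Multiply the equation at $x$ by $a_x$. As $a_x(\phi_x+G_{xx}b_x)=b_x$,
  this yields
  \begin{equation}\label{e:key}
    b_x+a_x\sum_{y\ne x}G_{xy}b_y=a_xr_x .
  \end{equation}
  All terms are non-negative, so $b_x\le\bar ra_x$. Averaging over $\nu$
  gives $\mu\le\bar rA$. Therefore $\bar r\le1+e^{-N}+\bar rmA$, that is,
  \begin{equation*}
    \bar r\le\frac{1+e^{-N}}{1-mA}\le4 .
  \end{equation*}
  This proves the upper bound. For the lower bound, insert $b_y\le4a_y$ and
  $r_x\ge1-e^{-N}$ into \eqref{e:key}, and average over $\nu$ again.
\end{proof}

\section{Concentration of the effective killing rate}\label{s:conc}

We now use the randomness of the environment to evaluate $A$ and to show
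that $B$ is negligible. The outcome is the following.

\begin{proposition}\label{p:rate}
  $\PP$-a.s., for every $\lambda>0$,
  \begin{equation*}
    \mu_N(\lambda)=\rho\,e^{o(N)}
    \qquad\text{and}\qquad
    \lim_{N\to\infty}\frac{\mu_N(\lambda)}{\mu_N(1)}=\lambda^\alpha .
  \end{equation*}
\end{proposition}

Call a vertex $x$ \emph{deep} if $E_x>\frac34\alpha\beta\sqrt N$.
Equivalently, $W_x>w_N$, where $w_N=e^{3\alpha\beta^2N/4}/g_N$. A vertex is
deep with probability $\eta=\rho^{9/16}e^{o(N)}$. All we use about this
threshold is that
\begin{equation}\label{e:small}
  w_N,\quad \rho/\eta\quad\text{and}\quad\eta^2/\rho
  \quad\text{decay exponentially in $N$.}
\end{equation}

Let $\cD$ be the set of deep vertices that have no deep neighbor, and let
$\cD'$ be the set of the other deep vertices. Let $\cG$ be the
$\sigma$-algebra generated by $\cD$, $\cD'$ and the variables
$\tau_x\Ind{x\notin\cD}$, $x\in\HH_N$. Given the set of deep vertices,
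which determines $\cD$ and $\cD'$, the $W_x$ are still independent. Hence,
given $\cG$, the variables $(W_x)_{x\in\cD}$ are independent, each with the
law \eqref{e:density} conditioned on $(w_N,\infty)$.

If $x\in\cD$ and $y\sim x$, then $y\notin\cD$, $1\wedge\tau_x=1$ and
$\tau_x\wedge\tau_y=\tau_y$. It follows that $Z_N$, $\nu$ and all the rates
$q_{xy}$ are $\cG$-measurable, and so are $G$ and $\Omega_N$. This is the
observation from \cite{CW17} mentioned in the introduction. Consequently,
given $\cG$, the variables $(a_x)_{x\in\cD}$ are independent, and
\begin{equation}\label{e:F}
  \EE[a_x\mid\cG]=F_\lambda(G_{xx})\ \text{ for }x\in\cD,
  \qquad\text{where }
  F_\lambda(s)=\EE\Big[\frac{\lambda W_x}{1+s\lambda W_x}
    \,\Big|\,W_x>w_N\Big].
\end{equation}
The exponent $\alpha$ enters through the next lemma.

\begin{lemma}\label{l:onetrap}
  For every $\lambda>0$, uniformly in $s\in[1/m,m]$,
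  \begin{equation*}
    F_\lambda(s)=\frac\rho\eta\,e^{o(N)}
    \qquad\text{and}\qquad
    \frac{F_\lambda(s)}{F_1(s)}\xrightarrow{N\to\infty}\lambda^\alpha .
  \end{equation*}
\end{lemma}

\begin{proof}
  It suffices to consider an arbitrary sequence $s=s_N\in[1/m,m]$. By
  \eqref{e:density} and the substitution $w=u/s$,
  \begin{equation*}
    F_\lambda(s)=\frac\rho\eta\,s^{\alpha-1}h(1/s)
    \int_{sw_N}^\infty\frac{\lambda u}{1+\lambda u}\,
    \frac{h(u/s)}{h(1/s)}\,\frac{\alpha\,du}{u^{1+\alpha}} .
  \end{equation*}
  Since $\log s$ and $d_N$ are $o(N)$, the factor $s^{\alpha-1}h(1/s)$ is
  $e^{o(N)}$. It does not depend on $\lambda$. In the integral, $sw_N\to0$
  by \eqref{e:small}, and
  \begin{equation*}
    \frac{h(u/s)}{h(1/s)}
    =u^{(\log s+d_N)/(\beta^2N)}\,e^{-(\log u)^2/(2\beta^2N)}
    \xrightarrow{N\to\infty}1 .
  \end{equation*}
  Fix $0<\varepsilon<\alpha\wedge(1-\alpha)$. For large $N$, the last ratio
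  is at most $u^\varepsilon+u^{-\varepsilon}$ for all $u>0$. By dominated
  convergence, the integral tends to
  \begin{equation*}
    \int_0^\infty\frac{\lambda u}{1+\lambda u}\,
    \frac{\alpha\,du}{u^{1+\alpha}}
    =\lambda^\alpha\int_0^\infty\frac{\alpha\,du}{(1+u)u^{\alpha}}
    \in(0,\infty).
  \end{equation*}
  Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rate}]
  Fix $\lambda>0$. All estimates below hold $\PP$-a.s.~for large $N$. In
  particular $\Omega_N$ occurs, so that $G_{xx}\in[1/m,m]$ and
  \begin{equation}\label{e:abound}
    a_x\le\frac1{G_{xx}}\le m,
    \qquad
    \nu_xa_x\le\nu_xv_x=\frac{\lambda W_x}{Z_N}.
  \end{equation}
  Write $A=A_{\cD}+A'$, where $A_{\cD}$ is the part of the sum over
  $x\in\cD$. Since $\nu_x=1/Z_N$ on $\cD$, \eqref{e:F} gives
  \begin{equation*}
    \bar A=\bar A(\lambda):=\EE[A_{\cD}\mid\cG]
    =\frac1{Z_N}\sum_{x\in\cD}F_\lambda(G_{xx}).
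  \end{equation*}

  \emph{Step 1: the conditional mean.} We have $\EE|\cD'|\le N2^N\eta^2$.
  The number $|\cD|+|\cD'|$ of deep vertices has mean $2^N\eta$ and
  variance at most $2^N\eta$. By \eqref{e:markov},
  \begin{equation}\label{e:count}
    |\cD'|\le N^32^N\eta^2,
    \qquad
    \big(|\cD|+|\cD'|-2^N\eta\big)^2\le N^22^N\eta .
  \end{equation}
  As $\eta$ decays and $2^N\eta$ grows exponentially,
  $|\cD|=(1+o(1))2^N\eta$. Lemma~\ref{l:onetrap} and
  Proposition~\ref{p:fast}(i) now give
  \begin{equation}\label{e:Abar}
    \bar A(\lambda)=\rho\,e^{o(N)},
    \qquad
    \bar A(\lambda)/\bar A(1)\to\lambda^\alpha .
  \end{equation}

  \emph{Step 2: fluctuations.} By conditional independence and
  $a_x^2\le ma_x$, we have $\Var(A_{\cD}\mid\cG)\le m\bar A/Z_N$. Hence, by
  \eqref{e:markov},
  \begin{equation*}
    \Big(\frac{A_{\cD}}{\bar A}-1\Big)^2\le\frac{N^2m}{Z_N\bar A}
    =\frac{e^{o(N)}}{2^N\rho}\to0 .
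  \end{equation*}

  \emph{Step 3: vertices outside $\cD$.} By \eqref{e:abound},
  \begin{equation*}
    A'\le\frac1{Z_N}\Big(\lambda\sum_xW_x\Ind{W_x\le w_N}+m|\cD'|\Big).
  \end{equation*}
  Formula \eqref{e:density} with $h\le1$ gives
  $\EE[W_x\Ind{W_x\le w_N}]\le\frac{\alpha}{1-\alpha}\rho\,w_N^{1-\alpha}$.
  So, by \eqref{e:markov}, \eqref{e:count}, \eqref{e:small} and
  \eqref{e:Abar},
  \begin{equation}\label{e:rest}
    m^2A'\le e^{o(N)}\big(\rho\,w_N^{1-\alpha}+\eta^2\big)=o(\bar A).
  \end{equation}

  \emph{Step 4: the interaction.} By \eqref{e:G} and \eqref{e:abound},
  $\sum_yG_{xy}a_y\le m^2$. So the terms of $B$ with $x\notin\cD$ add up to
  at most $m^2A'$. By the symmetry in \eqref{e:G}, so do the terms with
  $y\notin\cD$. Let $B_{\cD}$ be the sum of the terms with $x,y\in\cD$. By
  conditional independence,
  \begin{equation*}
    \EE[B_{\cD}\mid\cG]
    =\frac1{Z_N}\sum_{\substack{x,y\in\cD\\x\ne y}}
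    F_\lambda(G_{xx})\,G_{xy}\,F_\lambda(G_{yy})
    \le\bar A\,m\sup_{s\in[1/m,m]}F_\lambda(s)
    =\bar A\,\frac\rho\eta\,e^{o(N)} .
  \end{equation*}
  With \eqref{e:markov}, \eqref{e:small} and \eqref{e:rest}, this shows
  that $B\le2m^2A'+B_{\cD}=o(\bar A)$.

  \smallskip

  Steps 2 and 3 give $A=(1+o(1))\bar A$, and in particular $mA\to0$. By
  Step 4 and Proposition~\ref{p:killed}(ii),
  $\mu_N(\lambda)=(1+o(1))\bar A(\lambda)$. In view of \eqref{e:Abar}, both
  claims hold $\PP$-a.s.~for all rational $\lambda>0$. They extend to all
  $\lambda>0$ because $\mu_N$ is increasing.
\end{proof}

\section{Conclusion}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Fix an environment for which the conclusions of
  Propositions~\ref{p:fast} and~\ref{p:rate} hold. Since
  $R_N=1/\mu_N(1)$, Proposition~\ref{p:rate} gives \eqref{e:rate}. It also
  gives, for every $\lambda>0$,
  \begin{equation}\label{e:final}
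    R_N\,\mu_N(\lambda)\to\lambda^\alpha,
    \qquad K\sqrt{\mu_N(\lambda)}\to0 .
  \end{equation}

  Let $0=t_0<t_1<\dots<t_k$ and $\lambda_1,\dots,\lambda_k>0$. Put
  \begin{equation*}
    U_j=e^{-(t_j-t_{j-1})R_NH_{\lambda_j}},
    \qquad
    u_j=e^{-(t_j-t_{j-1})R_N\mu_N(\lambda_j)} .
  \end{equation*}
  By \eqref{e:FK} and the Markov property,
  \begin{equation}\label{e:laplace}
    E^\tau_\nu\Big[\exp\Big\{-\sum_{j=1}^k\lambda_j
      \big(S_N(t_j)-S_N(t_{j-1})\big)\Big\}\Big]
    =\langle\one,U_1\cdots U_k\one\rangle .
  \end{equation}
  The $U_j$ are contractions of $L^2(\nu)$, and $0<u_j\le1$. Replace the
  operators $U_j$ by the numbers $u_j$ one at a time, starting from the
  right. Proposition~\ref{p:killed}(i) then gives
  \begin{equation*}
    \big|\langle\one,U_1\cdots U_k\one\rangle-u_1\cdots u_k\big|
    \le\sum_{j=1}^k\|U_j\one-u_j\one\|
    \le2K\sum_{j=1}^k\sqrt{\mu_N(\lambda_j)} .
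  \end{equation*}
  By \eqref{e:final}, the Laplace transform \eqref{e:laplace} therefore
  tends to $\prod_je^{-(t_j-t_{j-1})\lambda_j^\alpha}$. So the
  finite-dimensional distributions of $S_N$ converge to those of
  $V_\alpha$.

  To pass to the $M_1$-topology we use \cite[Corollary~12.5.1]{Whi02}:
  monotone functions $f_N\in D([0,T],\RR)$ converge in $M_1$ to
  $f\in D([0,T],\RR)$ as soon as they converge to $f$ pointwise on a dense
  subset of $[0,T]$ containing $0$ and $T$. Let $Q$ be a countable set of
  this kind. We have shown that $(S_N(t))_{t\in Q}$ converges in law to
  $(V_\alpha(t))_{t\in Q}$ in $\RR^Q$. By Skorohod's representation
  theorem, these vectors can be coupled so that they converge almost
  surely. They determine the paths by right continuity, and the paths are
  non-decreasing. Under the coupling, then, $S_N\to V_\alpha$ almost surely
  in $M_1$, which implies the weak convergence claimed.
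\end{proof}

\end{document}
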